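\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill $\Box$\par\medskip}
\newcommand{\df}{\mathit{def}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{A Short Proof of the $O(n^{2/3}m)$ Bound for\\
Maximum Cardinality $f$-Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gabow proved that a maximum cardinality $f$-matching can be found in time
$O(n^{2/3}m)$ when the graph is simple, and in time
$O(\min\{\sqrt{f(V)},n\}\,m)$ on any multigraph. We give a short proof of
this theorem. The central issue is the number of phases of shortest
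augmenting trails in a simple graph. Gabow bounds it using the blossoms and
dual variables of weighted matching. Our argument needs neither. Directing a
set of disjoint augmenting trails produces an ordinary digraph in which every
source-to-sink path is again an augmenting trail. So the breadth-first count
used for bipartite graphs applies unchanged. Each individual phase is executed
by a linear-time routine of Goldberg and Karzanov.
\end{abstract}

\section{Introduction}
\label{IntroSec}

Many flow and matching algorithms work in phases, where a phase augments along
a maximal set of shortest paths. The idea is due to Dinic \cite{D}. Hopcroft
and Karp \cite{HK}, Karzanov \cite{K}, and Even and Tarjan \cite{ET} showed
that few phases are needed when capacities are small. In particular a maximum
$f$-matching of a simple bipartite graph takes $O(n^{2/3})$ phases, each of
linear time.

General graphs are harder because of Edmonds' blossoms \cite{Ed}. Micali and
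Vazirani \cite{MV} execute a phase in linear time for $f\equiv 1$. Goldberg and
Karzanov \cite{GK04} do the same for unit capacity skew-symmetric networks,
which model arbitrary $f$. Their analysis gives $O(\sqrt m)$ phases for such
networks, but not $O(n^{2/3})$. Duan, He and Zhang \cite{DHZ} reached time
$n^{2/3}m$ up to logarithmic factors, by scaling. Gabow \cite{G23} removed
those factors, obtaining a maximum cardinality $f$-matching in time
\begin{equation}
\label{TimeEqn}
\begin{cases}
O(n^{2/3}\,m)& \text{for simple graphs,}\\
O(\min\{\sqrt{f(V)},\,n\}\,m)& \text{for multigraphs.}
\end{cases}
\end{equation}
These bounds are deterministic.%
\footnote{Recent randomized algorithms use other methods. Li, Li and Zhang
\cite{LLZ} achieve time $n^{2+o(1)}$ for matching, and a preprint of OpenAI
\cite{OAI} gives time $(n+m)^{1+o(1)}$ for matching and for $f$-factors of
simple graphs. In another direction, Dani, Hayes and Pettie \cite{DHP} bound
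the number of phases for ordinary matching in regular graphs.}

The main step in \cite{G23} shows that if every augmenting trail in a simple
graph has length at least $s$, the matching is within $4(n/s)^2$ edges of
maximum. To prove this Gabow runs a weighted matching search, and turns its dual
variables and nested blossoms into a system of ``petalevels''. There can be too
many of these, so he shortens them according to the trails under study. Case
analyses then show that no edge advances more than one level, both before and
after shortening.

This paper reproves \eqref{TimeEqn}, replacing that development by three
observations.

\begin{itemize}
\item Breadth-first search fails in a general graph because the walk it finds
may traverse an edge in both directions.

\item To count a set of edge-disjoint augmenting trails we may discard every
other edge, and direct each remaining edge along its trail. Now no edge can be
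traversed in both directions.

\item Hence a shortest path in the resulting digraph is an augmenting trail.
Its length is at least $s$, and ordinary distances supply the levels.
\end{itemize}

Gabow also directs the trails, and he also lets the levels depend on them. He
uses the directions to decide how each blossom's dual variable enters the
levels. What we add is that the directed trails can replace the graph
altogether. The count that finishes the argument is that of \cite{ET,K}.

We import one result, the linear-time phase of \cite{GK04}, stated below as
Theorem \ref{GKThm}. It takes the place of the search, data structures and
blocking routine that \cite{G23} imports from \cite{G18,G17,G21}. Blossoms are
processed inside this subroutine. Some such subroutine is to be expected, since
the case $f\equiv1$ of \eqref{TimeEqn} is the Micali--Vazirani bound. It plays
no part in bounding the number of phases. The multigraph half of
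\eqref{TimeEqn} can already be read off from \cite{GK04}; we include its
brief proof to make the treatment complete.

\paragraph*{Content and structure of the paper}
Section \ref{BackgroundSec} collects standard material. It reduces the
$n^{2/3}$ bound to a single property $(*)$ (Section \ref{SatSec}) and describes
the residual digraph (Section \ref{ResidualSec}). Section \ref{BoundSec}, the
new part of the paper, proves $(*)$. Section \ref{AlgSec} implements a phase and
concludes with the theorem.

\paragraph*{Terminology and conventions}
$G=(V,E)$ is a multigraph with $n$ vertices and $m$ edges, parallel edges being
counted separately. Loops are allowed. A loop has both its ends at one vertex
and adds 2 to the degree. $G$ is \emph{simple} if no two edges have the same
ends. A \emph{trail} is a walk with no repeated edge, and a \emph{path} is a
walk with no repeated vertex. We identify a trail with its edge set when
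convenient, and $\oplus$ denotes symmetric difference.

For $M\subseteq E$ let $d_M(v)$ be the degree of $v$ in $M$. Given
$f:V\to\mathbb Z_{\ge0}$, the set $M$ is an \emph{$f$-matching}, or just a
\emph{matching}, if $d_M(v)\le f(v)$ for all $v$. The \emph{deficiency} of $v$ is
$\df(v)=f(v)-d_M(v)$. We write $f(V)=\sum_v f(v)$. Lowering $f(v)$ to the degree
of $v$ does not change the matchings, so we assume $f(V)\le 2m$. We also assume
that $f(V)>0$ and that no vertex is isolated.

Consider a set $\cA$ of edge-disjoint trails, each of which alternates between
unmatched and matched edges and has its first and last edges unmatched. Let
$M\oplus\cA$ be the result of rematching all these edges. It has $|M|+|\cA|$
edges, and the degree of $v$ has grown by the number of trail ends at $v$ (a
closed trail contributes two). $\cA$ is an \emph{augmenting set} if
$M\oplus\cA$ is a matching. Equivalently, each $v$ has at most $\df(v)$ trail
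ends. $T$ is an \emph{augmenting trail} if $\{T\}$ is an augmenting set. Its
length $|T|$ is odd. As in \cite{G23}, \emph{sat} abbreviates shortest
augmenting trail.

\section{Background}
\label{BackgroundSec}

\subsection{Shortest Augmenting Trails}
\label{SatSec}

The two lemmas of this section are the $f$-matching versions of familiar facts
from \cite{HK}.

\begin{lemma}
\label{DecompLemma}
If $M$ and $N$ are matchings with $|N|=|M|+k$, $k\ge 1$, then the edges of
$M\oplus N$ contain an augmenting set for $M$ with $k$ trails.
\end{lemma}

\begin{proof}
At each vertex $v$, pair ends of edges of $N-M$ with ends of edges of $M-N$
until one kind runs out. At most $\max\{0,d_N(v)-d_M(v)\}\le\df(v)$ ends of
$N-M$ stay unpaired at $v$. Following the pairs splits $M\oplus N$ into
alternating circuits of even length, and alternating trails whose two extreme
ends are unpaired. A piece has more edges in $N$ than in $M$ only if it is such
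a trail and its first and last edges are in $N-M$. Its surplus is then 1. So
there are at least $k$ of these trails, and any $k$ of them form an augmenting
set.
\end{proof}

A \emph{blocking set} is an augmenting set that consists of sats and is
inclusionwise maximal among such sets.

\begin{lemma}
\label{GrowLemma}
Let $\cB$ be a blocking set for $M$, whose sats have length $s$. Every
augmenting trail $T$ for $M\oplus\cB$ has $|T|>s$.
\end{lemma}

\begin{proof}
Let $b=|\cB|$ and let $B$ be the set of $bs$ edges in $\cB$. The matching
$N=M\oplus B\oplus T$ has $|M|+b+1$ edges. By Lemma \ref{DecompLemma},
$M\oplus N=B\oplus T$ contains $b+1$ disjoint augmenting trails for $M$. Thus
\[(b+1)s\le|B\oplus T|=bs+|T|-2|B\cap T|.\]
If $|T|\le s$, this forces $|T|=s$ and $B\cap T=\emptyset$. Then $T$ alternates
with respect to $M$ just as it does for $M\oplus B$. Since $N$ is a matching,
$\cB\cup\{T\}$ is an augmenting set of sats for $M$. This contradicts
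maximality.
\end{proof}

The algorithm is the usual one. Each iteration of its loop is a \emph{phase}.

\begin{center}
\fbox{\begin{minipage}{0.62\linewidth}
$M\gets\emptyset$

{\sf while} ($M$ has an augmenting trail)

\qquad find a blocking set $\cB$ for $M$

\qquad $M\gets M\oplus\cB$

{\sf return} $M$
\end{minipage}}
\end{center}

Lemma \ref{DecompLemma} shows that the returned matching is maximum. To count
phases, let $M$ be the matching after $t$ phases, and suppose it is $k\ge1$
edges short of maximum. Let $s$ be its sat length. We have three facts.

\begin{itemize}
\item $s\ge 2t+1$, by Lemma \ref{GrowLemma} and since lengths are odd.
\item $M$ has an augmenting set of $k$ trails, by Lemma \ref{DecompLemma}.
\item There are at most $t+k$ phases in all, since each phase enlarges the
matching.
\end{itemize}

\noindent
When we choose a value of $t$ below, we may assume that the algorithm runs for
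more than $t$ phases, since otherwise the stated bound already holds.

\paragraph{Proof of the \boldmath$\sqrt{f(V)}$ bound}
Each of the $k$ trails contains at least $t$ matched edges, so
$kt\le|M|\le f(V)/2$. Choosing $t=\lceil\sqrt{f(V)}\,\rceil$ gives at most
$\frac32\sqrt{f(V)}+1$ phases.

\paragraph{Proof of the \boldmath$n$ bound}
A sat $v_0,\ldots,v_s$ cannot have $v_i=v_j$ with $i<j$ of equal parity, since
cutting out the portion from $v_i$ to $v_j$ would leave a shorter augmenting
trail. So $2t+2\le s+1\le 2n$. Thus phase $t+1$ exists only if $t+1\le n$.

\paragraph{Proof of the \boldmath$n^{2/3}$ bound, assuming $(*)$}
Section \ref{BoundSec} establishes the following.
\[
\tag{$*$}
\text{In a simple graph, an augmenting set for $M$ has at most }
\Bigl(\frac{2n}{s+1}\Bigr)^{2}\text{ trails.}
\]
Hence $k\le(n/(t+1))^2$. Choosing $t=\lfloor n^{2/3}\rfloor$ gives
$k\le n^{2/3}$, so there are at most $2n^{2/3}$ phases.

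\subsection{The Residual Digraph}
\label{ResidualSec}

We model alternation by a construction that goes back to Tutte \cite{T}; see
also \cite{GK04}. For a matching $M$, the digraph $H(M)$ has a source $r$, a
sink $r'$, and two nodes $v^+,v^-$ for each $v\in V$. Its arcs come in pairs:
\[
\begin{array}{ll}
u^+\to v^-\ \text{ and }\ v^+\to u^- &\text{for each unmatched edge $uv$,}\\[2pt]
u^-\to v^+\ \text{ and }\ v^-\to u^+ &\text{for each matched edge $uv$,}\\[2pt]
r\to v^+\ \text{ and }\ v^-\to r' &\text{in $\df(v)$ copies, for each vertex $v$.}
\end{array}
\]
The two arcs of a pair are \emph{mates}. (A loop gives two parallel mates.) The
pairs of the last line are the \emph{terminal pairs} of $v$.

Every $rr'$-walk has the form $r,v_0^+,v_1^-,v_2^+,\ldots,v_l^-,r'$. It
\emph{traces} a walk $v_0,\ldots,v_l$ of $G$ that is two edges shorter. The
traced walk alternates, and its first and last edges are unmatched. A collection
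of $rr'$-walks is \emph{regular} if the walks, taken together, use each pair at
most once. That is, no arc is repeated and no arc occurs along with its mate. A
single walk is regular if it forms a regular collection.

\begin{proposition}
\label{TraceProp}
A regular collection traces an augmenting set. Every augmenting set is traced by
some regular collection.
\end{proposition}

\begin{proof}
The pairs that come from edges are used at most once each exactly when the
traced walks are edge-disjoint trails. Each trail end at $v$ uses one of the
$\df(v)$ terminal pairs of $v$. This proves the first assertion. For the second,
direct each trail arbitrarily, and give each trail end at $v$ its own terminal
pair.
\end{proof}

\section{The Bound for Simple Graphs}
\label{BoundSec}

\paragraph*{Motivation}
We would like to take levels to be distances in $H(M)$. But a path in $H(M)$
need not be regular. For example let $f\equiv1$, and take a triangle $bcd$ with
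further edges $ab$, $ua$, $wa$. The matching $\{ab,cd\}$ is maximum. Yet $H(M)$
contains the path
\[r,\,u^+,\,a^-,\,b^+,\,c^-,\,d^+,\,b^-,\,a^+,\,w^-,\,r',\]
which goes around the triangle and crosses $ab$ a second time. So distances in
$H(M)$ can be too small to reflect the sat length. The remedy is to measure
distances in a subgraph that contains no two mates, but still contains the
trails we wish to count.

\paragraph*{Analysis}
The next lemma is property $(*)$.

\begin{lemma}
\label{MainLemma}
Let $G$ be simple, and let the matching $M$ have sat length $s$. If $M$ has an
augmenting set of $k\ge1$ trails then $(s+1)\sqrt k\le 2n$.
\end{lemma}

\begin{proof}
Let $\cW$ be a regular collection of $k$ walks tracing the augmenting set. Let
$D$ be the subgraph of $H(M)$ formed by the arcs of $\cW$. No two arcs of $D$ are
mates, so \emph{every} $rr'$-path in $D$ is regular. By Proposition
\ref{TraceProp} it traces an augmenting trail. Therefore the distance from $r$
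to $r'$ in $D$ is at least $s+2$.

For $1\le i\le s+1$ let $L_i$ be the set of nodes at distance $i$ from $r$ in
$D$. These sets are disjoint and exclude $r$ and $r'$, so they contain at most
$2n$ nodes in total. Distance grows by at most 1 along an arc. So for each
$1\le i\le s$, each of the $k$ arc-disjoint walks of $\cW$ has an arc from $L_i$
to $L_{i+1}$. No two of these arcs are parallel, because $G$ is simple and each
edge of $G$ contributes at most one arc to $D$. Thus $k\le|L_i|\,|L_{i+1}|$, and
\[2\sqrt k\le|L_i|+|L_{i+1}|.\]
Summing over the $(s+1)/2$ values $i=1,3,\ldots,s$ gives the lemma.
\end{proof}

\noindent{\bf Remark:}
The digraph $D$ belongs to the analysis only. It is built from a maximum
matching, which the algorithm does not know. Simplicity was used only to count
the arcs between two levels. If edges have multiplicity at most $\mu$ then
$k\le\mu|L_i|\,|L_{i+1}|$, and choosing $t=\lfloor\mu^{1/3}n^{2/3}\rfloor$ in
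Section \ref{SatSec} gives at most $2\mu^{1/3}n^{2/3}$ phases.

\section{The Matching Algorithm}
\label{AlgSec}

It remains to execute a phase in time $O(m)$.

\paragraph{Details and correctness}
A digraph, possibly with parallel arcs, is \emph{skew-symmetric} if its nodes
are partitioned into pairs $x,x'$ and its arcs are partitioned into pairs of
mates, so that the mate of an arc $x\to y$ is an arc $y'\to x'$. The digraph
$H(M)$ is skew-symmetric, with $v^+$ paired to $v^-$ and $r$ paired to $r'$.
Regular walks and collections are defined in any skew-symmetric digraph as in
Section \ref{ResidualSec}.

\begin{theorem}[Goldberg and Karzanov {\cite[Sections 6--9]{GK04}}]
\label{GKThm}
Let $H$ be a skew-symmetric digraph with a distinguished pair of nodes $r,r'$.
In time linear in the size of $H$ one can determine that no regular $rr'$-path
exists, or else find a set of arcs $F$ with the following properties. Here
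$\ell$ is the least length of a regular $rr'$-path.
\begin{itemize}
\item[(i)] $F$ consists of the arcs of a regular collection of $rr'$-paths of
length $\ell$, along with the mates of those arcs.
\item[(ii)] $H-F$ has no regular $rr'$-path of length at most $\ell$.
\end{itemize}
\end{theorem}

This is one phase of their algorithm, in the case of unit arc capacities. In
their terms $F$ is the support of a \emph{shortest blocking IS-flow}. The
algorithm is deterministic, and it uses the shortest regular path routine of
\cite{GK96}.

We apply Theorem \ref{GKThm} to $H(M)$. Deleting cycles turns a regular
$rr'$-walk into a regular $rr'$-path that is no longer. So Proposition
\ref{TraceProp} shows that a regular path exists exactly when $M$ has an
augmenting trail, and in that case $\ell=s+2$.

\begin{lemma}
\label{PhaseLemma}
The edges of $G$ whose arcs lie in $F$ are the edges of a blocking set for $M$.
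\end{lemma}

\begin{proof}
The paths of (i) trace an augmenting set $\cB$ of sats, which has precisely
these edges. Suppose that $\cB\cup\{T\}$ is a larger augmenting set of sats.
Then no edge of $T$ has its arcs in $F$. For any vertex $v$, $F$ contains one
terminal pair of $v$ for each end of $\cB$ at $v$. Since $\cB\cup\{T\}$ has at
most $\df(v)$ ends at $v$, each end of $T$ can be given its own terminal pair
outside $F$. So $T$ is traced by a regular walk of length $\ell$ in $H(M)-F$.
Deleting cycles from this walk contradicts (ii).
\end{proof}

\paragraph{Time bound}
$H(M)$ has $2n+2=O(m)$ nodes and at most $2m+2f(V)\le 6m$ arcs. So we can build
it, find $F$, and rematch the edges of Lemma \ref{PhaseLemma} in time $O(m)$.
The final test, which finds no regular path, has the same cost. Multiplying by
the phase counts of Section \ref{SatSec} gives Gabow's theorem.

\begin{theorem}
There is a deterministic algorithm that computes an $f$-matching of maximum
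cardinality in time $O(\min\{\sqrt{f(V)},n\}\,m)$ on every multigraph, and in
time $O(n^{2/3}m)$ on every simple graph.\hfill$\Box$
\end{theorem}

\end{document}
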